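\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp scale laws for HMHF and NLH]{Sharp scale laws for the $2$-equivariant harmonic map heat flow and the radial energy-critical heat equation in dimension $6$}
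\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and T.~Kim classified the bubble trees of the $2$-equivariant harmonic map heat flow and of $\dot H^1$-bounded radial solutions to the energy-critical heat equation in dimension $6$. Their theorem gives the $k$-th scale only through its $(k-1)$-fold logarithm. We remove one logarithm, and we show that a second one cannot be removed. For every solution in their classification, each inner scale is asymptotic to a constant multiple of an explicit function of the preceding scale. The second scale is determined, up to a constant factor, by the initial tail and the constant in the first scale. For decaying tails we compute it: if the initial map is constant near infinity, then $\la_2(t)\sim Ct^{16/\pi^2}e^{-16t/(\pi L_\infty^2)}$, where $L_\infty=\lim\la_1$. The third scale behaves in the opposite way. Two solutions whose difference has finitely many sign changes can have comparable third scales only if they coincide.
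\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns bubble trees for two critical parabolic equations, the $2$-equivariant harmonic map heat flow
\begin{equation}\tag{HMHF}\label{HMHF}
v_t=v_{rr}+\frac1rv_r-\frac2{r^2}\sin(2v)
\end{equation}
and the radial energy-critical heat equation on $\R^6$,
\begin{equation}\tag{NLH}\label{NLH}
u_t=u_{rr}+\frac5ru_r+|u|u .
\end{equation}
Solutions that are bounded in the energy space resolve into bubbles, by Jendrej--Lawrie \cite{JL} and Aryan \cite{Ar}. In equivariance at least $3$ and dimension at least $7$, K.~Kim and Merle \cite{KM} found every scale up to a factor $1+o(1)$.

The two equations above lie just outside that range, and they were classified recently by Jeong and T.~Kim \cite{JK}. Their theorem finds the largest scale $\la_1$ up to a factor $1+o(1)$, in terms of the initial tail and one constant. For $k\ge2$, it reaches this accuracy only for the $(k-1)$-fold logarithm of $\la_k^{-1}$. Even for compactly supported tails, a factor $e^{o(t)}$ in $\la_2$ is left open.

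One would like to know whether every scale is determined, up to a factor $1+o(1)$, by the tail and finitely many constants. We prove that this is true for $\la_2$ and false for $\la_k$, $k\ge3$. More precisely, the $(k-2)$-fold logarithm of $\la_k^{-1}$ is determined by the tail and two constants, whereas the $(k-3)$-fold logarithm distinguishes individual solutions.

Throughout, $a\sim b$ means $a/b\to1$ as $t\to\infty$, and $a\asymp b$ means that $a/b$ is bounded above and below by positive constants. We write $\log^{(p)}$ for the $p$-fold logarithm, with $\log^{(0)}a=a$, and $f_{[\la]}(r)=f(r/\la)$.

\subsection{The harmonic map heat flow}

Let $\cE_{\ell,m}$ be the set of functions $v$ with $\int_0^\infty(v_r^2+r^{-2}\sin^2v)\,r\,dr<\infty$, $v(0)=\ell\pi$ and $v(\infty)=m\pi$. The space $\cE=\cE_{0,0}$ is normed by $\|h\|_\cE^2=\int_0^\infty(h_r^2+r^{-2}h^2)\,r\,dr$. By the symmetries $v\mapsto v+\pi$ and $v\mapsto-v$, every class with $\ell\ne m$ reduces to $\cE_{0,N}$ with $N\ge1$. We call a solution with $v_0\in\cE_{0,N}$ an \emph{$N$-bubble solution}, and we define its \emph{tail} by
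\[
\omega_0(r)\coloneqq v_0(r)-v_0(\infty).
\]
Set
\begin{equation}\label{eq:constH}
Q(r)=2\arctan(r^2),\qquad \kappa=\frac{16}\pi,\qquad\beta=\frac4\pi,\qquad\gamma=\frac{16}{\pi^2}.
\end{equation}
By \cite[Theorem~1.1]{JK}, an $N$-bubble solution is global and $v(t)-\sum_{j=1}^NQ_{[\la_j(t)]}\to0$ in $\cE$, where
\begin{gather}
\la_1(t)\sim L_1\exp\Big\{-\frac\beta2\int_1^{\sqrt t}\omega_0(r)\frac{dr}r\Big\},\qquad L_1>0,\label{eq:JK1}\\
\log\la_2^{-1}\sim\kappa\int_{T_0}^t\frac{ds}{\la_1^2},\qquad
\log^{(k-1)}\la_k^{-1}\sim2\kappa\int_{T_0}^t\frac{ds}{\la_1^2}\quad(3\le k\le N).\label{eq:JK2}
\end{gather}
We put $\la_0(t)\coloneqq\sqrt t$ and $\mu_k\coloneqq\la_k/\la_{k-1}$. Quantities attached to a second solution $\td v$ carry a tilde.

\begin{thm}[Sharp scale laws]\label{thm:sharp}
Let $v$ be an $N$-bubble solution with $N\ge2$. The scales can be chosen of class $C^1$, by an orthogonality condition that does not depend on $v$, so that the following hold.
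\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every large $T_0$ there are $L_2,\dots,L_N>0$ such that, for every $\eps>0$,
\begin{equation}\label{eq:sharp}
\la_k(t)=L_k\big(1+O(\mu_{k-1}^{2-\eps})\big)\exp\Big\{-\kappa\int_{T_0}^t\frac{ds}{\la_{k-1}(s)^2}\Big\},\qquad2\le k\le N.
\end{equation}
Moreover,
\begin{equation}\label{eq:universal}
\log\la_k^{-1}\sim\tfrac12\mu_{k-1}^{-2}\quad(3\le k\le N),\qquad
\log^{(k-2)}\la_k^{-1}\sim\mu_2^{-2}\quad(4\le k\le N).
\end{equation}
\item Let $\td v$ be an $\td N$-bubble solution with $\td N\ge2$. Suppose that $\la_1\sim\td\la_1$, and that $\omega_0-\td\omega_0=O(r^{-2-\eps})$ as $r\to\infty$ for some $\eps>0$. Then $\la_2/\td\la_2$ converges to a limit in $(0,\infty)$.
\item Suppose that $\omega_0=O(r^{-1-\eps})$ as $r\to\infty$ for some $\eps>0$, so that $\la_1\to L_\infty\in(0,\infty)$. Then, for some $C>0$,
\begin{equation}\label{eq:explicit}
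\la_2(t)\sim C\,t^\gamma\exp\Big\{-\frac{\kappa t}{L_\infty^2}\Big(1-\beta\int_1^\infty\big(1-e^{-r^2/4t}\big)\,\omega_0(r)\frac{dr}r\Big)\Big\}.
\end{equation}
\end{enumerate}
\end{thm}

Parts (i) and (ii) require nothing of the individual solutions beyond finite energy. Together they show that the tail, $L_1$ and $L_2$ determine $\log^{(k-2)}\la_k^{-1}$ up to a factor $1+o(1)$, for every $k\ge2$. Only \eqref{eq:sharp} depends on the choice of the scales. The other assertions are unchanged if each $\la_k$ is replaced by an equivalent function.

\begin{rem}\label{rem:power}
If $\omega_0=\alpha r^{-2}+O(r^{-2-\eps})$, then \eqref{eq:explicit} and \eqref{eq:logint} give
\[
\la_2(t)\sim C'\,t^{\gamma+\kappa\beta\alpha/(8L_\infty^2)}\,e^{-\kappa t/L_\infty^2}.
\]
Hence the exponent $2$ in (ii) is optimal. If $v_0$ is constant for large $r$ and $N\ge3$, then
\[
\la_2(t)\sim C'\,t^{16/\pi^2}e^{-\frac{16t}{\pi L_\infty^2}},\qquad
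\log\la_3(t)^{-1}\sim\frac{L_\infty^2}{2C'^2}\,t^{-32/\pi^2}e^{\frac{32t}{\pi L_\infty^2}}.
\]
\end{rem}

The next theorem shows that the number of logarithms in \eqref{eq:universal} is optimal.

\begin{thm}[Rigidity of the third scale]\label{thm:rigid}
Let $v,\td v$ be $N$-bubble solutions with $N\ge3$. Suppose that $v(t_0)-\td v(t_0)$ changes sign finitely many times for some $t_0\ge0$. If $\la_3\asymp\td\la_3$, or more generally if
\begin{equation}\label{eq:comparable}
\log^{(k-3)}\la_k^{-1}\asymp\log^{(k-3)}\td\la_k^{-1}\qquad\text{for some }3\le k\le N,
\end{equation}
then $v(t_0)=\td v(t_0)$.
\end{thm}

\begin{cor}\label{cor:no}
Consider \eqref{HMHF} with $N\ge3$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $v_0\in\cE_{0,N}$ and $n\ge1$, there is an $n$-dimensional affine family of data, all equal to $v_0$ outside $[1,2]$, such that \eqref{eq:comparable} fails for any two distinct members.
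\item There are two $N$-bubble solutions, with tails that are $O(r^{-M})$ for every $M$, such that $\la_1\sim\td\la_1$ and $\la_2\sim\td\la_2$, while $\log(\la_3/\td\la_3)$ is unbounded.
\end{enumerate}
\end{cor}

No continuous map $\R^n\to\R^{n-1}$ is injective. So by (i), the tail together with finitely many constants depending continuously on the datum cannot determine $\la_3$, even up to a bounded factor.

\subsection{The energy-critical nonlinear heat equation}

Let $u$ be a radial solution of \eqref{NLH} that is bounded in $\dot H^1(\R^6)$ on its maximal interval of existence. Put $v=r^2u$, so that $\omega_0=r^2u_0$, and set
\begin{equation}\label{eq:constN}
Q(r)=r^2\Big(1+\frac{r^2}{24}\Big)^{-2},\qquad\kappa=\frac54,\qquad\beta=-\frac58,\qquad\gamma=\frac{225}4.
\end{equation}
By \cite[Theorem~1.4]{JK}, $u$ is global. After replacing $u$ by $-u$ if necessary, $v(t)-\sum_{j=1}^N(-1)^{j-1}Q_{[\la_j(t)]}\to0$ in $\cE$ for some $N\ge0$. If $N\ge1$, then \eqref{eq:JK1}--\eqref{eq:JK2} hold, and we again call $v$ an $N$-bubble solution. Such solutions exist for every $N$ \cite[Theorem~1.5]{JK}.

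\begin{thm}[Sharp laws and rigidity in dimension $6$]\label{thm:nlh}
Theorems~\ref{thm:sharp} and~\ref{thm:rigid} hold for \eqref{NLH}, with the constants \eqref{eq:constN}. In particular, if $N\ge2$ and $u_0=O(r^{-4-\eps})$ at infinity, then $\la_2(t)\sim C\,t^{225/4}e^{-5t/(4L_\infty^2)}$ for some $C>0$.
\end{thm}

\subsection{Discussion of the results}

\begin{rem}[Earlier work]
The influence of the tail on a single bubble was found by Gustafson, Nakanishi and Tsai \cite{GNT} for \eqref{HMHF}. One-bubble dynamics for \eqref{NLH} are studied in \cite{Ha1,Ha2,HTZ}, and bubble towers for the critical heat equation are constructed in \cite{dPMW}. To our knowledge, \eqref{eq:JK2} is the most precise earlier description of the inner scales of an arbitrary solution. We use the classification of \cite{JK} as our starting point and do not reprove it.
\end{rem}

\begin{rem}[Method]
The modulation framework is that of \cite{KM,JK}. The idea of matching the $r^{-4}$ tail of the scaling direction at one scale with a function living at the next scale is due to T.~Kim \cite{Ki} and is central in \cite{JK}. There the second function is another scaling direction. Here it is a singular solution of the linearized equation, and the orthogonality condition is designed around it. We also replace the $L^2$ spacetime estimate by a pointwise one. It is proved by rescaling and a Liouville theorem, a device familiar from the gluing literature \cite{DdPW}. The exterior barriers are built from self-similar solutions of the heat equation, as in \cite{SW}.

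Sturm's theorem on sign changes \cite{Ma} has been applied to blow-up rates before, for instance in \cite{AHM,Mi}. On bounded intervals, its relation to superexponential decay is classical; see \cite{An}. We need a version without boundary conditions, Lemma~\ref{lem:lower}.
\end{rem}

\begin{rem}[What is not proved]
For tails that decay more slowly than in Theorem~\ref{thm:sharp}(iii), we show that $\la_2$ is determined but give no closed formula in terms of $\omega_0$. We make no claim in Theorem~\ref{thm:rigid} when the difference has infinitely many sign changes at all times. Corollary~\ref{cor:no} is stated only for \eqref{HMHF}, where the number of bubbles is fixed by topology.
\end{rem}

\subsection{Statement of the classification}

The following is all that we take from \cite{JK}. Let $\varsigma=1$ for \eqref{HMHF} and $\varsigma=-1$ for \eqref{NLH}.

\begin{prop}[\cite{JK}]\label{prop:JK}
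An $N$-bubble solution of either equation is global. There are continuous scales $\widehat\la_1,\dots,\widehat\la_N$ with $\widehat\la_k/\widehat\la_{k-1}\to0$ that satisfy \eqref{eq:JK1}, \eqref{eq:JK2} and
\begin{gather}
\sup_{r>0}\Big|v(t)-\sum_{j=1}^N\varsigma^{j-1}Q_{[\widehat\la_j(t)]}\Big|\to0,\label{eq:unif}\\
\log\widehat\la_k(t)^{-1}\sim\kappa\int_{T_0}^t\frac{ds}{\widehat\la_{k-1}(s)^2},\qquad2\le k\le N.\label{eq:rough}
\end{gather}
\end{prop}

These are Theorems~1.1 and~1.4 of \cite{JK}, together with the recursive law \eqref{eq:rough} from Step~3 of their proof. The convergence \eqref{eq:unif} follows from $\cE\subset L^\infty$. For \eqref{HMHF}, the integrand in \eqref{eq:JK1} appears in \cite{JK} as $\frac12\partial_rv_0+r^{-1}\sin\omega_0$. The two forms differ only in the value of $L_1$, because $\omega_0\to0$ at infinity and $\int_1^\infty\omega_0^2\,dr/r<\infty$.

\subsection{Strategy of the proof}

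Near the $k$-th bubble we write the solution as $Q_{[\la_k]}+\phi_k$. We first prove that $|\phi_k|\les(r/\la_{k-1})^b$ for every $b<2$, down to radii far below $\la_k$. Testing the equation against the scaling direction then expresses $\la_{k,t}/\la_k$ through an average of the solution over the neck between the bubbles $k$ and $k-1$. The bubble $k-1$ contributes $-\kappa\la_{k-1}^{-2}$ to this average. The remainder $\phi_{k-1}$ contributes a term that need not be integrable in time. Our orthogonality condition turns this term into the derivative of a small quantity, up to quadratic errors. This gives \eqref{eq:sharp}.

To relate $\la_2$ to the initial datum, we need $\la_1^{-2}$ up to an integrable error. We therefore compare two solutions. Their difference satisfies the same pointwise estimate near the largest bubble and almost solves the heat equation outside it. Combining the two regions improves its decay by a fixed power of $t$, and iteration reaches the rate allowed by the tails. Comparison with a stationary bubble leads to \eqref{eq:explicit}.

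Finally, if $\la_3\asymp\td\la_3$, then $\la_2$ and $\td\la_2$ agree to exponential accuracy on a dense enough set of times. Every blow-down limit of $v-\td v$ then corresponds to a radial caloric function that vanishes on the time axis, and hence is zero. This forces $v-\td v$ to decay faster than any power of $t$, which is impossible with finitely many sign changes.

\section{Notation and preliminaries}

\subsection{Notation}

Implicit constants may depend on the solutions and on fixed exponents. Unless stated otherwise, estimates are for large $t$. An expression $O(f)$ inside a time derivative stands for a $C^1$ function that is $O(f)$. We write
\[
D=r\partial_r,\qquad\ip fg=\int_0^\infty fg\,\frac{dr}r,\qquad\varrho(r)=\min\{r^2,r^{-2}\}.
\]
We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\zeta=1-\chi$.

Both equations take the form
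\begin{equation}\label{eq:v}
r^2v_t=D^2v-F(v),\qquad F(z)=\begin{cases}2\sin(2z)&\text{for \eqref{HMHF}},\\4z-|z|z&\text{for \eqref{NLH}}.\end{cases}
\end{equation}
The function $F$ is odd, $F'$ is Lipschitz, and $F'(0)=F'(Q(\infty))=4$. An $N$-bubble solution is bounded and is classical for $t>0$. Moreover, $v-v_0$ is continuous in time with values in $\cE$, and $\cE$ embeds in the space of continuous functions vanishing at $0$ and $\infty$. With $\Delta$ the radial Laplacian on $\R^6$, set
\[
\cL\coloneqq r^2\partial_t-D^2+4,\qquad\text{so that}\qquad\cL(r^2\eta)=r^4(\partial_t-\Delta)\eta .
\]
We also put $Y\coloneqq DQ$ and
\[
\cA_\la\coloneqq-D^2+F'(Q_{[\la]}),\qquad
\cN_\la(z)\coloneqq F(Q_{[\la]}+z)-F(Q_{[\la]})-F'(Q_{[\la]})z .
\]
Then $\cA_\la Y_{[\la]}=0$ and $|Y|+|DY|+|F'(Q)-4|\les\varrho$. We have $Q=q_0r^2+O(r^4)$ at the origin and $Q=Q(\infty)-\frac12\ell_*r^{-2}+O(r^{-4})$ at infinity, and these expansions may be differentiated. The function $p\coloneqq r^2Y/\ell_*$ satisfies
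\begin{equation}\label{eq:p}
|p|\les\min\{r^4,1\},\qquad|p-1|\les r^{-2},\qquad|Dp|+|D^2p|\les\min\{r^4,r^{-2}\}.
\end{equation}
With $c_0\coloneqq\ip pY$, direct integration gives
\[
(q_0,\ell_*,c_0)=\big(2,4,\tfrac\pi2\big)\ \text{ for \eqref{HMHF}},\qquad
(q_0,\ell_*,c_0)=\big(1,-1152,-\tfrac{16}5\big)\ \text{ for \eqref{NLH}}.
\]
The constants in \eqref{eq:constH} and \eqref{eq:constN} are
\begin{equation}\label{eq:consts}
\kappa=\frac{4\varsigma q_0}{c_0},\qquad\beta=\frac2{c_0},\qquad\gamma=\frac{\kappa\beta\ell_*}{16}.
\end{equation}

If $Q_{[\la(t)]}+\phi$ solves \eqref{eq:v}, then
\begin{equation}\label{eq:phi}
r^2\phi_t+\cA_\la\phi=r^2\frac{\la_t}\la Y_{[\la]}-\cN_\la(\phi).
\end{equation}
Hence, for a test function $\Theta(t,\cdot)$ compactly supported in $(0,\infty)$,
\begin{equation}\label{eq:test}
\frac d{dt}\ip\Theta\phi=\frac{\la_t}\la\ip\Theta{Y_{[\la]}}-\ip{\cA_\la(r^{-2}\Theta)}\phi-\ip{r^{-2}\Theta}{\cN_\la(\phi)}+\ip{\Theta_t}\phi .
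\end{equation}
For a cutoff $\xi$ we use the identity
\begin{equation}\label{eq:comm}
\cA_\la(r^{-2}g\xi)=\xi\cA_\la(r^{-2}g)+r^{-2}\big\{g(4D\xi-D^2\xi)-2Dg\,D\xi\big\}.
\end{equation}

\subsection{Preliminary estimates}

\begin{lem}
Let $|z|,|z'|\le1$ and $\delta=\log(\la/\td\la)\in[-1,1]$. Then $|\cN_\la(z)|\les z^2$ and
\begin{align}
|\cN_\la(z)-\cN_\la(z')|&\les(|z|+|z'|)|z-z'|,\label{eq:N1}\\
|\cN_\la(z)-\cN_{\td\la}(z)|&\les|\delta|\min\{\varrho_{[\la]}|z|,z^2\}.\label{eq:N2}
\end{align}
\end{lem}

\begin{proof}
We have $\cN_\la(z)=z\int_0^1\{F'(Q_{[\la]}+sz)-F'(Q_{[\la]})\}ds$ and $|Q_{[\la]}-Q_{[\td\la]}|\les|\delta|\varrho_{[\la]}$. Since $F'$ is Lipschitz, all the bounds follow except the one by $|\delta|z^2$. For \eqref{HMHF}, that bound holds because $F''$ is Lipschitz. For \eqref{NLH}, we have $Q\asymp\varrho$, and $\cN_\la(z)=-z^2$ when $|z|\le Q_{[\la]}$. So the difference vanishes unless $\varrho_{[\la]}\les|z|$.
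\end{proof}

The next lemma provides the orthogonality condition.

\begin{lem}\label{lem:G}
There is $G\in C^\infty(0,\infty)$, vanishing for large $r$, such that
\[
|G-1|+|DG|+|D^2G|\les r^2,\qquad\ip GY=0,
\]
and such that $Z\coloneqq\cA_1(r^{-2}G)$ belongs to $C_c^\infty(0,\infty)$ and satisfies $\ip ZY\ne0$.
\end{lem}

\begin{proof}
For small $r$ put $G=8q_0r^2Y(r)\int_r^1Y(s)^{-2}ds/s$. Then $\cA_1(r^{-2}G)=0$ there, by reduction of order. The bounds at the origin follow from $Y=2q_0r^2(1+O(r^2))$. Extend $G$ smoothly so that it vanishes for large $r$, and add a function in $C_c^\infty(0,\infty)$ to arrange $\ip GY=0$. Green's formula gives
\[
\ip ZY=\lim_{r\to0}\big\{YD(r^{-2}G)-r^{-2}G\,DY\big\}=-8q_0.\qedhere
\]
\end{proof}

We fix $G$ and $Z$, and a compact interval $J\subset(0,\infty)$ containing $a\operatorname{supp}Z$ for all $a\in[\frac12,2]$.

\subsection{An interior estimate for the linearized flow}

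The next estimate uses information on both sides of $t_0$. For this reason the unstable mode of \eqref{NLH} needs no separate treatment.

\begin{lem}\label{lem:interior}
Let $1<b<2$ and $C_0\ge1$. There are $\eps_0,C>0$, depending only on $b$ and $C_0$, with the following property. Let $R,\rho>0$ and $I=[t_0-R^2,t_0+R^2]$, and let $\la\in C^1(I)$ be positive with
\[
|\la\la_t|\le\eps_0,\qquad\la\le\eps_0R,\qquad\rho R\le\eps_0\la^2 .
\]
Suppose that $|\psi|\le1$ and $r^2\psi_t+\cA_\la\psi=r^2c(t)Y_{[\la]}+E$ on $I\times[\rho,R]$, where
\begin{gather*}
|E|\le\eps_0|\psi|+(r/R)^b,\qquad|\ip{Z_{[\la]}}\psi|\le(\la/R)^b,\\
\la^2|c|\le C_0\sup_{\la J}|\psi(t)|+(\la/R)^b .
\end{gather*}
Then $|\psi(t_0,r)|\le C\{(r/R)^b+(\rho/r)^b\}$ for $\rho\le r\le R$.
\end{lem}

\begin{proof}
Let $d(t)=(R^2-|t-t_0|)^{1/2}$ and $\Omega=(r/d)^b+(\rho/r)^b$. It suffices to bound the finite number $S=\sup|\psi|/\Omega$. If this is impossible, there is a sequence of configurations with $\eps_0=\eps_n\to0$ and $S=S_n\to\infty$. We mostly suppress the index $n$.

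Choose $(t_n,r_n)$ with $|\psi(t_n,r_n)|\ge S_n\Omega_n/2$, where $\Omega_n=\Omega(t_n,r_n)$. Since $|\psi|\le1$, we have $\Omega_n\to0$. Thus $\rho/r_n\to0$ and $r_n/d(t_n)\to0$. Set
\[
\psi_n(s,y)=\frac{\psi(t_n+r_n^2s,r_ny)}{S_n\Omega_n},\qquad\ell_n(s)=\frac{\la(t_n+r_n^2s)}{r_n},\qquad c_n(s)=\frac{r_n^2c(t_n+r_n^2s)}{S_n\Omega_n}.
\]
The domains exhaust $\R\times(0,\infty)$, and $|\psi_n(0,1)|\ge\frac12$. On compact sets,
\begin{equation}\label{eq:psin}
|\psi_n|\le(1+o(1))\big\{y^b+(\rho\,d(t_n)/r_n^2)^b\wedge1\cdot y^{-b}\big\},
\end{equation}
where $a\wedge1=\min\{a,1\}$ is the coefficient of $y^{-b}$, and
\[
y^2\partial_s\psi_n+\cA_{\ell_n}\psi_n=y^2c_nY_{[\ell_n]}+o(1).
\]
Since $\rho/\la\le\la/R$, we have $\Omega\les(\la/d)^b$ for $r\in\la J$. Hence $|c_n|\les\ell_n^{b-2}$ on compact sets. Since $|(\ell_n^2)'|\le2\eps_n$, a subsequence of $\ell_n$ converges locally uniformly to a constant $\ell\in[0,\infty]$. The right-hand side of the equation is locally bounded, because $|c_nY_{[\ell_n]}|\les\min\{\ell_n^b,\ell_n^{b-4}\}$. By parabolic estimates, a further subsequence of $\psi_n$ converges locally uniformly to some $\psi_\infty\not\equiv0$.

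If $\ell\in\{0,\infty\}$, then $\cL\psi_\infty=0$ and $|\psi_\infty|\le y^b+y^{-b}$. This contradicts Lemma~\ref{lem:liouville}(i).

If $0<\ell<\infty$, then $\rho\,d(t_n)/r_n^2\les\eps_n$, so \eqref{eq:psin} gives $|\psi_\infty|\le y^b$. We may assume that $c_n$ converges weakly to a bounded function. Moreover, $|\ip{Z_{[\ell_n]}}{\psi_n}|\les S_n^{-1}\to0$. After rescaling by $\ell$, this contradicts Lemma~\ref{lem:liouville}(ii).
\end{proof}

\section{Decomposition and pointwise estimates}

\subsection{Decomposition}

Let $v$ be an $N$-bubble solution. For $1\le k\le N$, define
\[
v^{(k)}\coloneqq\begin{cases}v-(N-k)\pi&\text{for \eqref{HMHF}},\\(-1)^{k-1}v&\text{for \eqref{NLH}}.\end{cases}
\]
Each $v^{(k)}$ solves \eqref{eq:v}, and
\begin{equation}\label{eq:shift}
v^{(k)}-Q(\infty)=\varsigma v^{(k-1)},\qquad2\le k\le N.
\end{equation}

\begin{prop}[Decomposition]\label{prop:dec}
For large $t$ there are $C^1$ scales $\la_k\sim\widehat\la_k$ such that $\phi_k\coloneqq v^{(k)}-Q_{[\la_k]}$ satisfies $\ip{Z_{[\la_k]}}{\phi_k}=0$. Uniformly in $r>0$,
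\begin{equation}\label{eq:small}
|\phi_k|\les o(1)+\mathbf1_{\{k\ge2\}}(r/\la_{k-1})^2+\mathbf1_{\{k<N\}}(\la_{k+1}/r)^2 .
\end{equation}
With $(\la,\phi)=(\la_k,\phi_k)$, we have
\begin{equation}\label{eq:mod}
\frac{\la_t}\la=\frac{\ip{\cA_\la(r^{-2}Z_{[\la]})}\phi+\ip{r^{-2}Z_{[\la]}}{\cN_\la(\phi)}}{\ip ZY-\ip{(DZ)_{[\la]}}\phi},\qquad
|\la\la_t|\les\sup_{\la J}|\phi|\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\cG(t,\la)=\ip{Z_{[\la]}}{v^{(k)}(t)}-\ip ZQ$. By \eqref{eq:unif}, the function $a\mapsto\cG(t,e^a\widehat\la_k(t))$ converges in $C^1_{\rm loc}$ to $\ip{Z_{[e^a]}}Q-\ip ZQ$. This limit vanishes at $a=0$, with derivative $\ip ZY\ne0$. Hence $\cG(t,\cdot)$ has a unique zero $\la_k$ in a fixed logarithmic neighborhood of $\widehat\la_k$. In that neighborhood $|\la\partial_\la\cG|\gtrsim1$. Moreover $\la_k\sim\widehat\la_k$, and $\la_k$ is $C^1$ by the implicit function theorem. Now \eqref{eq:small} follows from \eqref{eq:unif}, and \eqref{eq:mod} follows from \eqref{eq:test} with $\Theta=Z_{[\la]}$.
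\end{proof}

These are the scales of Theorem~\ref{thm:sharp}. They satisfy \eqref{eq:JK1}, \eqref{eq:JK2} and \eqref{eq:rough}. Put
\[
\tau_k(t)\coloneqq\int_{T_0}^t\frac{ds}{\la_{k-1}(s)^2},\qquad\nu_1\coloneqq t^{-1},\qquad\nu_k\coloneqq\la_k\quad(k\ge2).
\]
Since $\omega_0(r)\to0$ at infinity, the right-hand side of \eqref{eq:JK1} has logarithmic derivative $o(t^{-1})$. Hence, locally uniformly in $s>0$,
\begin{equation}\label{eq:slow}
\la_1(t)=t^{o(1)},\qquad\la_1(st)\sim\la_1(t),\qquad\tau_2(t)\sim t\la_1(t)^{-2}.
\end{equation}
By \eqref{eq:JK2}, $\log^{(k-1)}\la_k^{-1}=t^{1+o(1)}$ for $k\ge2$. Therefore
\begin{equation}\label{eq:hier}
\nu_k=O(\nu_{k-1}^M)\ \text{ for every }M,\qquad\la_{k-1}=\nu_k^{o(1)}\qquad(2\le k\le N).
\end{equation}
Finally, for $1\le k\le N$ and $|t-t_0|\le\frac12\la_{k-1}(t_0)^2$, we have
\begin{equation}\label{eq:window}
\la_{k-1}(t)\asymp\la_{k-1}(t_0),\qquad\nu_k(t)=\nu_k(t_0)^{1+o(1)}.
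\end{equation}
This is clear for $k=1$. For $k\ge2$, the first relation follows from $\la_{k-1}\la_{k-1,t}\to0$. It shows that $\tau_k$ varies by $O(1)$ on the interval, and then \eqref{eq:rough} gives the second.

\subsection{Pointwise estimates}

\begin{prop}[Remainder estimate]\label{prop:point}
Let $1<b<2$, $M\ge1$ and $1\le k\le N$. Then
\begin{equation}\label{eq:point}
|\phi_k|\les(r/\la_{k-1})^b\quad\text{for }r\ge\nu_k^M,\qquad|\la_k\la_{k,t}|\les\mu_k^b .
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:interior} to \eqref{eq:phi}, with $\psi=\phi_k$, $R=\eps_1\la_{k-1}(t_0)$ and $\rho=\nu_k(t_0)^{2M+1}$. The bound on $c=\la_{k,t}/\la_k$ is \eqref{eq:mod}, and it fixes $C_0$ and $\eps_0$. By \eqref{eq:mod}--\eqref{eq:window}, the conditions on $\la_k$ hold for large $t_0$. If $k<N$, then also $\la_{k+1}=o(\rho)$ on $I$. By \eqref{eq:small}, $|\phi_k|\les\eps_1^2+o(1)$ on $I\times[\rho,R]$. Thus $|\cN_{\la_k}(\phi_k)|\le\eps_0|\phi_k|$ if $\eps_1$ is small.

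For $r\ge\nu_k(t_0)^M$ we have $\rho/r\le r/R$. So the lemma gives the first bound for $r\le R$. For $r\ge R$, it holds because $\phi_k$ is bounded. The second bound follows from \eqref{eq:mod} and the case $M=2$.
\end{proof}

We next compare two solutions $v,\td v$ with $N,\td N\ge1$ bubbles. In this setting we write $\la=\la_1$, $\phi=\phi_1$, $\mu=\mu_1=t^{-1/2+o(1)}$ and $x=r/\sqrt t$, and we put
\[
h\coloneqq v^{(1)}-\td v^{(1)},\qquad w\coloneqq\phi-\td\phi,\qquad\delta\coloneqq\log(\la/\td\la).
\]
When $|\delta|\le1$, we have
\begin{equation}\label{eq:hw}
|h-w|\les|\delta|\varrho_{[\la]}.
\end{equation}
For a fixed $M\ge2$, the size of the difference is measured by
\[
m(t)\coloneqq t^{-M}+\sup\big\{|h(s,r)|:\ t/2\le s\le2t,\ s^{-M}\le r\le2\sqrt s\big\}.
\]

\begin{prop}[Difference estimate]\label{prop:diff}
Assume $\delta\to0$. For $1<b<2$ and $M'\ge M$,
\begin{equation}\label{eq:diff}
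|\delta|\les m,\qquad|w|\les mx^b\quad\text{for }t^{-M'}\le r\le2\sqrt t,\qquad\la^2|\delta_t|\les m\mu^b .
\end{equation}
\end{prop}

\begin{proof}
Fix a large $t_0$, and let $R=\frac12\sqrt{t_0}$, $\rho=t_0^{-2M'-1}$ and $m_0=m(t_0)$. We work on the cylinder $I\times[\rho,R]$ of Lemma~\ref{lem:interior}. In the notation of the proof of Proposition~\ref{prop:dec}, $\td\cG(t,\la)=-\ip{Z_{[\la]}}h$ and $\td\cG(t,\td\la)=0$. Hence $|\delta|\les m_0$. Moreover, $|w|\les m_0$. This follows from \eqref{eq:hw} for $r\ge t^{-M}$, and from \eqref{eq:point} for $\rho\le r\le t^{-M}$.

Subtracting the two equations \eqref{eq:phi}, we obtain $r^2w_t+\cA_\la w=r^2\delta_tY_{[\la]}+E$, where
\[
E=r^2\frac{\td\la_t}{\td\la}\big(Y_{[\la]}-Y_{[\td\la]}\big)-\big\{F'(Q_{[\la]})-F'(Q_{[\td\la]})\big\}\td\phi-\cN_\la(\phi)+\cN_{\td\la}(\td\phi).
\]
Note that $(r/\la)^2\varrho_{[\la]}\le(r/\la)^b$. So \eqref{eq:N1}, \eqref{eq:N2}, \eqref{eq:small} and \eqref{eq:point} give
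\[
|E|\les o(1)|w|+m_0x^b .
\]
The orthogonality conditions give $|\ip{Z_{[\la]}}w|=|\ip{Z_{[\la]}-Z_{[\td\la]}}{\td\phi}|\les m_0\mu^b$. Subtracting the two formulas \eqref{eq:mod} gives
\begin{equation}\label{eq:deltat}
\la^2|\delta_t|\les\sup_{\la J}|w|+m_0\mu^b .
\end{equation}
Thus Lemma~\ref{lem:interior} applies to $w/(C_1m_0)$ for a large constant $C_1$. It yields the bound on $w(t_0)$ for $t_0^{-M'}\le r\le R$. For $R\le r\le2\sqrt{t_0}$ we use \eqref{eq:hw}. The bound on $\delta_t$ then follows from \eqref{eq:deltat}.
\end{proof}

\section{Sharp scale laws}

\subsection{Modulation estimates}

\begin{prop}[Law for an inner scale]\label{prop:law}
Let $2\le k\le N$ and $P\ge1$. Write $(\la,\phi,\nu)=(\la_{k-1},\phi_{k-1},\nu_{k-1})$, and let $\sigma=\nu^{M'}$ with $M'$ sufficiently large. Define
\[
\fb\coloneqq\ip{G_{[\la]}\zeta_{[\sigma]}}\phi,\qquad
\fq\coloneqq\Big\langle\zeta_{[\sigma]},\ r^{-2}G_{[\la]}\cN_\la(\phi)+\frac{\la_t}\la(DG)_{[\la]}\phi\Big\rangle .
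\]
Then
\begin{equation}\label{eq:law}
\frac d{dt}\Big\{\log\la_k-\frac\varsigma{c_0}\fb+O(\nu^P)\Big\}=-\frac\kappa{\la^2}+\frac\varsigma{c_0}\fq+O(\nu^P).
\end{equation}
Moreover, $|\fb|\les\mu_{k-1}^b$ and $|\fq|\les\la^{-2}\mu_{k-1}^{2b}$ for every $1<b<2$.
\end{prop}

\begin{proof}
The bounds on $\fb$ and $\fq$ follow from \eqref{eq:point}, since $G_{[\la]}$ is supported in $r\les\la$ and $2b>2$. In the rest of the proof we use \eqref{eq:point} with $b=\frac32$. We have $\la^{\pm1},\la_{k-2}^{\pm1}\les\nu^{-1}$ and $|\sigma_t/\sigma|\les\nu^{-2}$. Hence a positive power of $\sigma$ times fixed powers of $\la,\la_{k-2},\nu$ is $O(\nu^P)$ when $M'$ is large. By \eqref{eq:hier}, so is a positive power of $\la_k$ times fixed powers of $\sigma,\la,\la_{k-2},\nu$. We call such terms negligible. Define the neck average
\[
B[f]\coloneqq\ip{r^{-2}(4D\zeta-D^2\zeta)_{[\sigma]}}f,\qquad\text{so that}\qquad B[r^2]=4 .
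\]

\textbf{Step 1.} We apply \eqref{eq:test} to $\phi_k$ with $\Theta=p_{[\la_k]}\chi_{[\sigma]}\zeta_{[\la_k^2]}$. By \eqref{eq:p}, \eqref{eq:comm} and \eqref{eq:point},
\begin{align*}
|\ip\Theta{\phi_k}|&\les(\sigma/\la)^{3/2},\\
\Big|\frac{\la_{k,t}}{\la_k}\big(\ip\Theta{Y_{[\la_k]}}-c_0\big)\Big|&\les\mu_k^{3/2}\sigma^{-2},\\
\big|\ip{\cA_{\la_k}(r^{-2}\Theta)}{\phi_k}+B[\phi_k]\big|&\les\la_k^2\sigma^{-4}+\mu_k^{3/2},\\
|\ip{r^{-2}\Theta}{\cN_{\la_k}(\phi_k)}|&\les\sigma\la^{-3},\\
|\ip{\Theta_t}{\phi_k}|&\les\la_k^{-2}\mu_k^3+\nu^{-2}(\sigma/\la)^{3/2}.
\end{align*}
All the right-hand sides are negligible. For $\sigma\le r\le2\sigma$, \eqref{eq:shift} gives
\[
\phi_k=\varsigma\big(q_0r^2\la^{-2}+\phi\big)+O\big(\sigma^4\la^{-4}+\la_k^2\sigma^{-2}\big).
\]
Consequently,
\begin{equation}\label{eq:inner}
\frac d{dt}\big\{c_0\log\la_k+O(\nu^P)\big\}=-\frac{4\varsigma q_0}{\la^2}-\varsigma B[\phi]+O(\nu^P).
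\end{equation}

\textbf{Step 2.} We apply \eqref{eq:test} to $\phi$ with $\Theta=G_{[\la]}\zeta_{[\sigma]}$. Since $\ip GY=0$, we have $\ip\Theta{Y_{[\la]}}=O(\sigma^2\la^{-2})$. By \eqref{eq:comm} and Lemma~\ref{lem:G},
\[
\ip{\cA_\la(r^{-2}\Theta)}\phi=\la^{-2}\ip{Z_{[\la]}}\phi+B[\phi]+O\big(\la^{-2}(\sigma/\la_{k-2})^{3/2}\big).
\]
The first term on the right vanishes by the choice of $\la$. The time derivative of $\zeta_{[\sigma]}$ contributes $O(\nu^{-2}(\sigma/\la_{k-2})^{3/2})$. Hence
\[
\fb_t=-B[\phi]-\fq+O(\nu^P).
\]
Eliminating $B[\phi]$ from \eqref{eq:inner} and using \eqref{eq:consts}, we obtain \eqref{eq:law}.
\end{proof}

For the largest scale we cut off at $r\asymp\sqrt t$. Define $\cK\in C_c^\infty(0,\infty)$ by
\[
\cK\coloneqq r^{-2}(4D\chi-D^2\chi)+\tfrac12D\chi .
\]
Suppose that $\eta$ is a smooth radial solution of $\eta_t=\Delta\eta$ near $\{r\le2\sqrt t\}$. Pair $\cL(r^2\eta)=0$ with $r^{-2}\chi_{[\sqrt t]}$ and integrate by parts. The boundary term at the origin gives
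\begin{equation}\label{eq:free}
\frac d{dt}\ip{\chi_{[\sqrt t]}}{r^2\eta}+\frac1t\ip{\cK_{[\sqrt t]}}{r^2\eta}=-4\eta(t,0).
\end{equation}

\begin{prop}[Laws for the difference]\label{prop:difflaw}
In the setting of Proposition~\ref{prop:diff}, let $\eps>0$ and $\sigma=t^{-M'}$ with $M'$ sufficiently large. Then
\[
\cQ\coloneqq\int_\sigma^{2\sqrt t}(|\phi|+|\td\phi|)\,|w|\,\frac{dr}{r^3}=o(m/t),
\]
and
\begin{equation}\label{eq:d1}
\frac d{dt}\Big\{c_0\delta-\ip{\chi_{[\sqrt t]}\zeta_{[\sigma]}}w+O(mt^{-1+\eps})\Big\}=\frac1t\ip{\cK_{[\sqrt t]}}w+O\big(\cQ+mt^{-\frac32+\eps}\big).
\end{equation}
If $N,\td N\ge2$, then also
\begin{equation}\label{eq:d2}
\frac d{dt}\Big\{\log\frac{\la_2}{\td\la_2}+O(m)\Big\}=-\kappa\big(\la^{-2}-\td\la^{-2}\big)+O(m/t).
\end{equation}
\end{prop}

\begin{proof}
Take $b$ close to $2$. On the range of integration, $|\phi|+|\td\phi|\les\min\{o(1),x^b\}$ by \eqref{eq:small} and \eqref{eq:point}, and $|w|\les mx^b$. So $\cQ=o(m/t)$ by dominated convergence.

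\textbf{Step 1.} Let $\xi=\chi_{[\sqrt t]}\zeta_{[\sigma]}$. For $g\in\{p,G\}$, put
\[
\fq[g]\coloneqq\Big\langle\xi,\ r^{-2}g_{[\la]}\cN_\la(\phi)+\frac{\la_t}\la(Dg)_{[\la]}\phi\Big\rangle .
\]
We claim that
\begin{equation}\label{eq:qdiff}
|\fq[g]-\td\fq[g]|\les\cQ+mt^{-\frac32+\eps}.
\end{equation}
In both cases $|g|\les1$ and $|Dg|+|D^2g|\les\varrho$. In the first term of $\fq[g]$, replacing $\phi$ by $\td\phi$ costs $O(\cQ)$, by \eqref{eq:N1}. By \eqref{eq:N2} and \eqref{eq:point}, then replacing $\la$ by $\td\la$ costs at most a constant times
\[
|\delta|\int_0^\infty r^{-2}\varrho_{[\la]}^{1/2}x^{3b/2}\frac{dr}r\les m\la^{-2}\mu^{3b/2}.
\]
Since $\ip{\varrho_{[\la]}}{x^b}\les\mu^b$, the second terms differ by $O(m\la^{-2}\mu^{2b})$, by \eqref{eq:point} and \eqref{eq:diff}. This proves \eqref{eq:qdiff}.

\textbf{Step 2.} Apply \eqref{eq:test} with $\Theta=p_{[\la]}\xi$. The cutoff at $\sigma$ produces only terms that are $O(t^{-M-2})$, if $M'$ is large. Using \eqref{eq:comm}, we get
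\[
\frac d{dt}\big\{c_0\log\la-\ip\Theta\phi\big\}=\frac1t\ip{\cK_{[\sqrt t]}}\phi+\fq[p]+\frac{\la_t}\la e_1+\frac1t\ip{e_2}\phi+O(t^{-M-2}),
\]
where
\[
e_1=\ip{(pY)_{[\la]}}{\zeta_{[\sqrt t]}},\qquad
e_2=\cK_{[\sqrt t]}(p_{[\la]}-1)-2x^{-2}(D\chi)_{[\sqrt t]}(Dp)_{[\la]} .
\]
Both $e_i$ and $\la\partial_\la e_i$ are $O(\mu^2)$, and $e_2$ is supported in $1\le x\le2$. By \eqref{eq:point} and \eqref{eq:diff}, the terms containing $e_1,e_2$ for the two solutions differ by $O(m\la^{-2}\mu^{2+b}+mt^{-1}\mu^2)$. Finally, by \eqref{eq:p},
\[
\ip\Theta\phi-\ip{\td\Theta}{\td\phi}-\ip\xi w=\ip{(p_{[\la]}-1)\xi}w+\ip{(p_{[\la]}-p_{[\td\la]})\xi}{\td\phi}=O(m\mu^b).
\]
Subtracting the two identities and using \eqref{eq:qdiff} proves \eqref{eq:d1}.

\textbf{Step 3.} Subtract the two identities \eqref{eq:law} with $k=2$ and $P=M+1$. We have $|\fb-\td\fb|\les m\mu^b$ by \eqref{eq:point} and \eqref{eq:diff}. Moreover $\fq=\fq[G]$, so \eqref{eq:qdiff} gives \eqref{eq:d2}.
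\end{proof}

\subsection{Decay of the difference}

\begin{prop}\label{prop:decay}
Assume that $\delta\to0$ and that $h(0,r)=O(r^{-2\theta_0})$ at infinity, where $0<\theta_0<2$. Take $M=2$. Then, for every $0<\theta<\theta_0$,
\[
m(t)\les t^{-\theta},\qquad\text{and}\qquad|h(t,r)|\les(1+t+r^2)^{-\theta}\quad\text{for all }t\ge0,\ r\ge1 .
\]
\end{prop}

\begin{proof}
We have $m\les1$. Suppose that $m\les t^{-\theta}$ for some $\theta\in[0,\theta_0)$, and put
\[
\theta'=\min\{\theta_0,\theta+\tfrac14\},\qquad\theta''=\tfrac12(\theta+\theta').
\]
We show that $m\les t^{-\theta''}$.

By \eqref{eq:small} and \eqref{eq:slow}, $v^{(1)}$ and $\td v^{(1)}$ tend to $Q(\infty)$ uniformly for $r\ge t^{1/4}$. Hence $\cL h=o(1)h$ in this region. The barrier $\cB^*_{\theta',1}$ of Lemma~\ref{lem:barrier} is therefore a supersolution of this equation on $\{t\ge T,\ r\ge t^{1/4}\}$, if $T$ is large. On $r=t^{1/4}$ we have $|h|\les t^{-\theta}\le t^{1/4-\theta'}\asymp\cB_{\theta',1}$. At $t=T$ we have $|h|\les\cB_{\theta',1}$ by Lemma~\ref{lem:tail}. The comparison principle gives
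\begin{equation}\label{eq:ext}
|h|\les(t+r^2)^{\frac12-\theta'}r^{-1},\qquad r\ge t^{1/4}.
\end{equation}
By \eqref{eq:hw} and \eqref{eq:diff}, it follows that $|w|\les t^{-\theta'}x^{-1}$ for $t^{1/4}\le r\le2\sqrt t$. The same bound holds for $\sigma\le r\le t^{1/4}$, since there $|w|\les t^{-\theta}$. On the other hand, $|w|\les t^{-\theta}x^{7/4}$ by \eqref{eq:diff}. Taking the geometric mean gives
\[
|w|\les t^{-\theta''}x^{3/8},\qquad\sigma\le r\le2\sqrt t .
\]
Since $|\phi|+|\td\phi|\les x^{7/4}$ and $\frac74+\frac38>2$, we obtain $\cQ\les t^{-1-\theta''}$. Thus \eqref{eq:d1} reads
\[
\frac d{dt}\big\{c_0\delta+O(t^{-\theta''})\big\}=O(t^{-1-\theta''}).
\]
Because $\delta\to0$, integration from infinity gives $|\delta|\les t^{-\theta''}$. By \eqref{eq:hw}, $m\les t^{-\theta''}$.

Iterating this step, we reach every exponent below $\theta_0$. The bound on $h$ follows from the bound on $m$, \eqref{eq:ext} and Lemma~\ref{lem:tail}.
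\end{proof}

\subsection{Proof of the sharp laws}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, for both equations]
\textbf{Step 1.} We prove (i). Use Proposition~\ref{prop:law} with $P=2$ and $b$ close to $2$. For $k=2$, we have $|\fq|+\nu^2\le t^{-b+o(1)}$. Its integral over $(t,\infty)$ is at most $t^{1-b+o(1)}$.

For $k\ge3$, we have $|\fq|+\nu^2\le\la_{k-1}^{2b-2+o(1)}$ by \eqref{eq:hier}. Here $\la_{k-1}=e^{-(\kappa+o(1))\tau_{k-1}}$ and $dt=\la_{k-2}^2\,d\tau_{k-1}=\la_{k-1}^{o(1)}d\tau_{k-1}$. So the integral over $(t,\infty)$ is at most $\la_{k-1}(t)^{2b-2+o(1)}$.

In both cases the integral is $O(\mu_{k-1}^{2-\eps})$, and so are $\fb$ and $\nu^2$. Integrating \eqref{eq:law} proves \eqref{eq:sharp}.

For $2\le k<N$, \eqref{eq:mod} and \eqref{eq:sharp} give
\[
\frac d{dt}\big(\la_{k-1}^2e^{2\kappa\tau_k}\big)\sim2\kappa e^{2\kappa\tau_k}\sim2\kappa L_k^2\la_k^{-2}.
\]
Integrating, we find $2\kappa\tau_{k+1}\sim\mu_k^{-2}$, that is, $\log\la_{k+1}^{-1}\sim\frac12\mu_k^{-2}$. By \eqref{eq:hier}, $\log\mu_k^{-1}\sim\log\la_k^{-1}$ for $k\ge2$. Hence $\log^{(2)}\la_{k+1}^{-1}\sim2\log\la_k^{-1}$. Taking further logarithms yields
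\begin{equation}\label{eq:general}
\log\la_{j+1}^{-1}\sim\tfrac12\mu_j^{-2},\qquad\log^{(k-j)}\la_k^{-1}\sim\mu_j^{-2}\qquad(j\ge2,\ k\ge j+2).
\end{equation}
This contains \eqref{eq:universal}.

\textbf{Step 2.} We prove (ii). We have $h(0)=\omega_0-\td\omega_0$, so Proposition~\ref{prop:decay} applies with some $\theta_0>1$. It gives $|\delta|\les t^{-\theta}$ with $\theta>1$. Since $\la_1=t^{o(1)}$, the function $\la_1^{-2}-\td\la_1^{-2}$ is integrable. Now use \eqref{eq:sharp} with $k=2$.

\textbf{Step 3.} We begin the proof of (iii). Take for $\td v$ the stationary one-bubble solution $Q_{[L_\infty]}$. Then $\td\phi=0$, $w=\phi$ and $\delta=\log(\la_1/L_\infty)\to0$. Moreover,
\begin{equation}\label{eq:h0}
h_0\coloneqq h(0)=\omega_0+\tfrac12\ell_*L_\infty^2r^{-2}+O(r^{-4})\qquad\text{as }r\to\infty .
\end{equation}
By Propositions~\ref{prop:decay} and~\ref{prop:diff}, there is $\theta\in(\frac12,1)$ such that $m\les t^{-\theta}$, $|\phi|\les t^{-\theta}x^b$ for $\sigma\le r\le2\sqrt t$, and $|h|\les(1+t+r^2)^{-\theta}$ for $r\ge1$. Let
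\[
\eta\coloneqq e^{t\Delta}\big(r^{-2}h_0\mathbf1_{\{r\ge1\}}\big),\qquad z\coloneqq r^2\eta .
\]
Then $|z|\les r^2(1+t+r^2)^{-1-\theta}$.

For $r\ge2$, the function $h-z$ vanishes at $t=0$, and for any $a\in(0,2)$,
\[
|\cL(h-z)|\les h^2+r^{-2}|h|\les\cB_{2\theta,a}+\cB_{\theta+b/2,b}.
\]
On $r=2$ we have $|h-z|\les(1+t)^{-\theta}\asymp\cB_{\theta+b/2,b}$. By Lemma~\ref{lem:barrier} and the comparison principle, $|h-z|\les\cB_{2\theta,a}+\cB_{\theta+b/2,b}$. Together with \eqref{eq:hw}, this gives
\[
|\phi-z|\les t^{-2\theta}x^{-a}+t^{-\theta}r^{-b},\qquad2\le r\le2\sqrt t .
\]
We use this bound for $r\ge t^{1/4}$, and $|\zeta_{[\sigma]}\phi|+|z|\les t^{-\theta}x^b$ for $r\le t^{1/4}$. The result is
\[
|\ip{\chi_{[\sqrt t]}}{\zeta_{[\sigma]}\phi-z}|+|\ip{\cK_{[\sqrt t]}}{\phi-z}|\les t^{-2\theta+a/4}+t^{-\theta-b/4}.
\]
Since $\theta>\frac12$, the right-hand side is $O(t^{-1-c})$ for some $c>0$, if $a$ is small and $b$ is close to $2$. Also $\cQ\les t^{-1-2\theta}$. Therefore \eqref{eq:d1} and \eqref{eq:free} yield, after decreasing $c$,
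\begin{equation}\label{eq:linlaw}
\frac d{dt}\big\{c_0\delta+O(t^{-1-c})\big\}=-4\eta(t,0)+O(t^{-2-c}).
\end{equation}

\textbf{Step 4.} We integrate \eqref{eq:linlaw} twice. For a function $f$, set
\[
\cJ[f](t)\coloneqq t\int_1^\infty\big(1-e^{-r^2/4t}\big)f(r)\frac{dr}r .
\]
By the formula for the heat kernel on $\R^6$,
\[
\cJ[h_0]''(t)=-\frac1{16t^3}\int_1^\infty e^{-r^2/4t}h_0(r)r^3\,dr=-4\eta(t,0),
\]
and $\cJ[h_0]'(t)\to0$. Hence $c_0\delta=\cJ[h_0]'+O(t^{-1-c})$. Since $\la_1^{-2}=L_\infty^{-2}(1-2\delta+O(t^{-2\theta}))$ and $2\theta>1$, we obtain
\[
\tau_2(t)=L_\infty^{-2}\big(t-\beta\cJ[h_0](t)\big)+C+o(1).
\]
The substitution $y=r^2/4t$ shows that
\begin{equation}\label{eq:logint}
\cJ[r^{-2}](t)=\frac18\int_{1/4t}^\infty\frac{1-e^{-y}}{y^2}\,dy=\frac18\log t+C+o(1).
\end{equation}
If $f=O(r^{-2-\eps})$, then $\cJ[f](t)$ has a finite limit, by dominated convergence. Thus \eqref{eq:h0} gives $\cJ[h_0]=\cJ[\omega_0]+\frac1{16}\ell_*L_\infty^2\log t+C+o(1)$. Substituting into \eqref{eq:sharp} and using \eqref{eq:consts}, we obtain \eqref{eq:explicit}.
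\end{proof}

\section{Rigidity of the third scale}

In this section $v$ and $\td v$ are $N$-bubble solutions of the same equation, so that $h=v-\td v$. We assume that $h(t_0)$ changes sign at most $n$ times. We have
\begin{equation}\label{eq:hlin}
r^2h_t=D^2h-Vh,\qquad V=\int_0^1F'(\td v+sh)\,ds\in L^\infty .
\end{equation}

\subsection{Sign changes and lower bounds}

For every $t_1\ge t_0$, the function $h(t_1)$ also changes sign at most $n$ times. This is Sturm's theorem, and the usual proof \cite{Ma} applies as follows. Uniformly on $[t_0,t_1]$, we have $h\to0$ as $r\to0$ and as $r\to\infty$, and $V>0$ for small $r$. In particular, $-V/r^2$ is bounded above. By the maximum principle, every component of $\{h\ne0\}$ in $[t_0,t_1]\times(0,\infty)$ meets $\{t=t_0\}$. Paths in components of opposite sign cannot cross. So any sign alternation at time $t_1$ is already present at time $t_0$.

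\begin{lem}\label{lem:osc}
Let $a_1,a_2\in\R$ with $a_1+a_2^2=1$. There are no sequences $t_j,r_j,d_j$ with $d_j/r_j\to0$, $(t_j-t_0)/d_j^2\to\infty$ and $h(t_j,r_j)\ne0$ such that, locally uniformly in $(s,y)\in\R^2$,
\[
|h(t_j+d_j^2s,r_j+d_jy)|\le(1+o(1))\,e^{-a_1s+a_2y}\,|h(t_j,r_j)| .
\]
\end{lem}

\begin{proof}
Suppose that such sequences exist. By \eqref{eq:hlin} and parabolic estimates, a subsequence of $h(t_j+d_j^2s,r_j+d_jy)/h(t_j,r_j)$ converges locally uniformly to a solution $f$ of $f_s=f_{yy}$ on $\R^2$. We have $f(0,0)=1$, and $f(0,\cdot)$ changes sign at most $n$ times.

The function $\varphi=e^{a_1s-a_2y}f$ is bounded and solves $\varphi_s=\varphi_{yy}+2a_2\varphi_y+\varphi$. The symbol $i\tau+\xi^2-2ia_2\xi-1$ of this equation has only the two real zeros $(\tau,\xi)=\pm(2a_2,1)$. The Fourier transform of $\varphi$ is supported at these points. Since $\varphi$ is bounded, $\varphi=C\cos(y+2a_2s+y_0)$ with $C\ne0$. Hence $f(0,\cdot)$ changes sign infinitely often, a contradiction.
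\end{proof}

\begin{lem}\label{lem:lower}
Suppose that $\sup_{1\le r\le A\sqrt t}|h(t,r)|=O(t^{-M})$ for all $A$ and $M$. Then $h(t_0)\equiv0$.
\end{lem}

\begin{proof}
Otherwise $h(t_*,r_*)\ne0$ for some $t_*>t_0$ and $r_*>0$. Choose $0<x_-<r_*/\sqrt{t_*}<x_+$, and put $\Psi(x)=(x-x_-)^{-1}(x_+-x)^{-1}$. For each integer $j\ge1$, the function $t^je^{-\Psi(r/\sqrt t)}|h|$ attains a positive maximum on
\[
\{t\ge\tfrac12(t_0+t_*),\ x_-<r/\sqrt t<x_+\},
\]
say at $(t_j,r_j)$. Comparing with $(t_*,r_*)$ and using that $h$ is bounded, we get $\liminf t_j\ge t_*$. Let
\[
x_j=r_j/\sqrt{t_j},\qquad\eps_j=\big(j+\Psi'(x_j)^2\big)^{-1/2},\qquad d_j=\eps_j\sqrt{t_j}.
\]
Along a subsequence, $j\eps_j^2\to a_1$ and $\eps_j\Psi'(x_j)\to a_2$, with $a_1+a_2^2=1$.

Let $e_j$ be the distance from $x_j$ to $\{x_-,x_+\}$. Then $\eps_j\les e_j^2$, and $|\Psi''|\les e_j^{-3}$ within distance $e_j/2$ of $x_j$. Both $\eps_j/e_j$ and $\eps_j^2/e_j^3$ are therefore $O(\eps_j^{1/2})$. At $(t,r)=(t_j+d_j^2s,r_j+d_jy)$ we have $r/\sqrt t=x_j+\eps_jy+O(\eps_j^2)$. Hence, locally uniformly in $(s,y)$,
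\[
\frac{|h(t,r)|}{|h(t_j,r_j)|}\le\Big(\frac{t_j}t\Big)^je^{\Psi(r/\sqrt t)-\Psi(x_j)}\to e^{-a_1s+a_2y}.
\]
This contradicts Lemma~\ref{lem:osc}.
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}, for both equations]
\textbf{Step 1.} We first compare the three largest scales. By \eqref{eq:general}, the assumption \eqref{eq:comparable} means $\la_3\asymp\td\la_3$ if $k=3$, and $\mu_3\asymp\td\mu_3$ if $k\ge4$. In either case $\log\la_3\sim\log\td\la_3$. So $\mu_2\sim\td\mu_2$ by \eqref{eq:general}. Then $\log\la_2\sim\log\td\la_2$, and thus $\tau_2\sim\td\tau_2$. By \eqref{eq:slow}, $\la_1\sim\td\la_1$. It follows that $\delta\to0$ and $\la_2\sim\td\la_2$, and that $\la_3\asymp\td\la_3$ in all cases.

By \eqref{eq:sharp} with $k=3$, the integral $\int_{T_0}^t(\la_2^{-2}-\td\la_2^{-2})\,ds$ is bounded. By the mean value theorem, every interval $[t,t+1]$ contains a time $t^*$ with
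\begin{equation}\label{eq:good}
\Big|\log\frac{\la_2(t^*)}{\td\la_2(t^*)}\Big|\les\la_2(t^*)^2=O(t^{-M})\qquad\text{for every }M.
\end{equation}

\textbf{Step 2.} Fix $A>2$ and $M\ge2$, and define
\[
H(t)\coloneqq\sup_{t^{-M}\le r<A\sqrt t}\ e^{-1/(A-r/\sqrt t)}\,|h(t,r)| .
\]
This function is bounded and continuous. By Lemma~\ref{lem:lower}, it suffices to prove that $t^MH(t)$ is bounded. Suppose that it is not. For large $j$, let $t_j$ maximize $\min\{t^M,j^{M+1}/t\}H(t)$ over $t\ge T_0$, and put $H_j=H(t_j)$. The maximal values tend to infinity. Therefore $t_j^MH_j\to\infty$ and $t_j\to\infty$, and
\begin{equation}\label{eq:doubling}
H(t)\le H_j\max\{(t_j/t)^M,\ t/t_j\},\qquad t\ge T_0 .
\end{equation}
In particular, $m(t_js)\les H_j$ locally uniformly in $s>0$. Define
\[
h_j(s,y)=\frac{h(t_js,\sqrt{t_j}\,y)}{H_j},\qquad w_j(s,y)=\frac{w(t_js,\sqrt{t_j}\,y)}{H_j},\qquad\delta_j(s)=\frac{\delta(t_js)}{H_j}.
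\]
On compact subsets of $\{s>0,\ 0<y<A\sqrt s\}$, the functions $h_j$ are bounded and $\cL h_j=o(1)$. So a subsequence converges locally uniformly to some $\bar h$ with $\cL\bar h=0$. By \eqref{eq:hw}, also $w_j\to\bar h$. By \eqref{eq:diff}, $|\bar h|\les y^b$ near $y=0$, locally uniformly in $s$. Thus $\bar\eta=y^{-2}\bar h$ has a removable singularity at the origin, as in the proof of Lemma~\ref{lem:liouville}. It is a smooth radial solution of the heat equation in $\{|y|<A\sqrt s\}\subset(0,\infty)\times\R^6$.

\textbf{Step 3.} We show that $\bar h=0$. We may assume that the bounded sequence $\delta_j(1)$ converges. Integrate \eqref{eq:d1} from $t_j$ to $t_js$ and divide by $H_j$. The error terms tend to zero, because $\cQ=o(m/t)$. The other terms converge by \eqref{eq:diff} and dominated convergence. In view of \eqref{eq:free}, $\delta_j$ converges locally uniformly to a function $\bar\delta$ with
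\[
c_0\bar\delta'(s)=-4\bar\eta(s,0).
\]
Next fix $0<s_1<s_2$, and choose times $t_i^*\in[t_js_i,t_js_i+1]$ as in \eqref{eq:good}. Integrating \eqref{eq:d2} between them gives
\[
\int_{t_1^*}^{t_2^*}\big(\la^{-2}-\td\la^{-2}\big)dt=O(H_j).
\]
By \eqref{eq:slow}, the left-hand side equals
\[
-2t_j\la(t_j)^{-2}H_j\Big(\int_{s_1}^{s_2}\bar\delta\,ds+o(1)\Big).
\]
Since $t_j\la(t_j)^{-2}\to\infty$, we conclude that $\bar\delta\equiv0$. Hence $\bar\eta(s,0)\equiv0$, and $\Delta^i\bar\eta(s,0)=\partial_s^i\bar\eta(s,0)=0$ for every $i$. Since $\bar\eta(s,\cdot)$ is radial and real analytic, $\bar\eta\equiv0$.

\textbf{Step 4.} Let the supremum $H_j$ be attained at $r_j=x_j\sqrt{t_j}$, so that $|h_j(1,x_j)|\ge1$. If $x_j\le2$, then $|h_j(1,x_j)|\les|\delta_j(1)|+x_j^b$ by \eqref{eq:hw} and \eqref{eq:diff}. As $\delta_j(1)\to0$, the points $x_j$ stay away from $0$. They have no limit point in $(0,A)$, because $\bar h=0$. Thus $x_j\to A$.

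Put $d_j=(A-x_j)^2\sqrt{t_j}$. At $(t,r)=(t_j+d_j^2s,r_j+d_jy)$ we have $t/t_j\to1$ and
\[
\frac r{\sqrt t}=x_j+(A-x_j)^2y+O\big((A-x_j)^4\big).
\]
By \eqref{eq:doubling}, locally uniformly in $(s,y)$,
\[
\frac{|h(t,r)|}{|h(t_j,r_j)|}\le(1+o(1))\exp\Big\{\frac1{A-r/\sqrt t}-\frac1{A-x_j}\Big\}\to e^y .
\]
This contradicts Lemma~\ref{lem:osc} with $(a_1,a_2)=(0,1)$, and completes the proof.
\end{proof}

The first assertion of Theorem~\ref{thm:nlh} is now proved as well. The second follows from \eqref{eq:explicit}, since $\cJ[\omega_0]$ converges when $\omega_0=O(r^{-2-\eps})$.

\begin{proof}[Proof of Corollary~\ref{cor:no}]
For (i), add to $v_0$ the continuous functions supported in $[1,2]$ that are piecewise linear on a fixed grid with $n$ interior nodes. Any two of these data differ by a function with finitely many sign changes. Apply Theorem~\ref{thm:rigid}.

For (ii), take continuous piecewise linear data $v_0,\td v_0$ with values in $[0,N\pi]$, equal to $0$ near the origin and to $N\pi$ near infinity, and not rescalings of each other. Rescale $\td v$ so that $\td L_\infty=L_\infty$. By Remark~\ref{rem:power}, $\la_2$ and $\td\la_2$ are asymptotic to constant multiples of $t^\gamma e^{-\kappa t/L_\infty^2}$. After exchanging the two solutions if necessary, there is thus $s\ge0$ with $\la_2(t+s)\sim\td\la_2(t)$. We consider $v(\cdot+s)$ and $\td v$. By Lemma~\ref{lem:tail}, $v(s)-N\pi=O(r^{-M})$ for every $M$.

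It remains to check that $v(s)-\td v_0$ is nonzero and changes sign finitely many times. This is clear if $s=0$. If $s>0$, then $0<v(s)<N\pi$ by the strong maximum principle. So the difference has no zeros near $0$ or near $\infty$. Moreover, $v(s)$ is real analytic on $(0,\infty)$ \cite{Fr}, bounded and nonconstant. It therefore meets each of the remaining linear pieces of $\td v_0$ finitely many times. Theorem~\ref{thm:rigid} now gives the conclusion.
\end{proof}

\appendix

\section{Liouville theorems}

\begin{lem}\label{lem:liouville}
Let $1<b<2$, and let $\psi$ be continuous on $\R\times(0,\infty)$. Then $\psi=0$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\cL\psi=0$ and $|\psi|\les r^b+r^{-b}$.
\item $r^2\psi_t+\cA_1\psi=r^2c(t)Y$ with $c\in L^\infty(\R)$, $|\psi|\les r^b$, and $\ip Z{\psi(t)}=0$ for all $t$.
\end{enumerate}
\end{lem}

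\begin{proof}
Regard $\eta=r^{-2}\psi$ as a function on $\R\times\R^6$. Near the origin, $|\eta|\les r^{-2-b}$. Multiplying a test function by $\zeta_{[\eps]}$ therefore creates an error $O(\eps^{2-b})$. So the equation for $\eta$ holds across the origin in the sense of distributions.

In case (i), $\eta$ is caloric, and $|\eta|\les(1+r)^{b-2}$ by interior estimates. Hence $\eta(t)=e^{s\Delta}\eta(t-s)\to0$ as $s\to\infty$.

In case (ii), we have $\eta_t+\mathsf H\eta=c(t)\mathsf Y$, where
\[
\mathsf H=-\Delta+r^{-2}(F'(Q)-4),\qquad\mathsf Y=r^{-2}Y,\qquad\mathsf H\mathsf Y=0 .
\]
The potential and $\mathsf Y$ are smooth on $\R^6$, and their $i$-th derivatives are $O((1+r)^{-4-i})$. For any $t_1$, the function $\eta-\mathsf Y\int_{t_1}^tc$ solves the homogeneous equation. Interior estimates for it, on cylinders of size comparable to $1+r$, give
\[
|\nabla^i\eta|\les_i(1+r)^{b-2-i}\qquad\text{uniformly in }t.
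\]
Thus $f=\mathsf H^2\eta$ is $O((1+r)^{b-6})$, is bounded in $H^2(\R^6)$, and solves $f_t=-\mathsf Hf$ for all $t\in\R$. By the spectral theorem, its projection on $[\eps,\infty)$ vanishes, as we see by evolving from $t=-\infty$. Its projection on $(-\infty,-\eps]$ vanishes, as we see by evolving from $t=+\infty$. Hence $\mathsf Hf=0$.

Every smooth radial solution of $\mathsf Hf=0$ is a multiple of $\mathsf Y$, and $r^4\mathsf Y\to\ell_*\ne0$. Since $b-6<-4$, we get $f=0$. Therefore $\mathsf H\eta=a(t)\mathsf Y$ for some $a(t)$. By Green's formula on the ball of radius $R$,
\[
a(t)\int_0^R\mathsf Y^2r^5\,dr=O(R^{b-2}),
\]
so $a=0$. Thus $\psi(t)$ is a multiple of $Y$, and it vanishes because $\ip ZY\ne0$.
\end{proof}

\section{Exterior parabolic estimates}

For $0<\theta<2$ and $0<a<2$, define
\[
\cB_{\theta,a}(t,r)\coloneqq(1+t+r^2)^{a/2-\theta}r^{-a}.
\]

\begin{lem}\label{lem:barrier}
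There is a smooth function $\cB^*_{\theta,a}\asymp\cB_{\theta,a}$ on $\{t\ge0,\ r>0\}$ with $\cL\cB^*_{\theta,a}\ge\cB_{\theta,a}$.
\end{lem}

\begin{proof}
Write $t$ for $1+t$, and $\cB$ for $\cB_{\theta,a}$. Choose $q\in(2+2\theta,6)$, and let
\[
\Phi(t,r)=\int_0^\infty s^{2-q/2}(t+s)^{-3}e^{-r^2/4(t+s)}\,ds .
\]
This is a caloric function on $\R^6$, with $\Phi\asymp(t+r^2)^{-q/2}$ and $-\Phi_r\asymp r(t+r^2)^{-q/2-1}$. Let $\vartheta=(2+2\theta)/q<1$ and $P_1=r^2\Phi^\vartheta$. Then $P_1\asymp r^2(t+r^2)^{-1-\theta}\les\cB$, and
\[
\cL P_1=\vartheta(1-\vartheta)\,r^4\Phi^{\vartheta-2}\Phi_r^2\asymp r^6(t+r^2)^{-3-\theta}.
\]
For any fixed $\eps>0$, both $P_1$ and $\cL P_1$ are comparable to $\cB$ on $r\ge\eps\sqrt t$.

Next let $P_2=t^{a/2-\theta}r^{-a}\chi_{[\eps\sqrt t]}$. On $r\le\eps\sqrt t$ we have $P_2\asymp\cB$ and
\[
\cL P_2=\big\{4-a^2+(a/2-\theta)r^2/t\big\}P_2\gtrsim\cB,
\]
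provided that $\eps$ is small. On $r\ge\eps\sqrt t$ we have $P_2+|\cL P_2|\les\cB$. So a multiple of $KP_1+P_2$, with $K$ large, has the required properties.
\end{proof}

\begin{lem}\label{lem:tail}
Let $h$ be the difference of two bounded solutions of \eqref{eq:v}. Suppose that $h(0,r)=O(r^{-q})$ at infinity for some $q>0$. Then, for every $T$, we have $|h|\les_Tr^{-q}$ on $[0,T]\times[1,\infty)$.
\end{lem}

\begin{proof}
The function $h$ solves a linear equation of the form \eqref{eq:hlin}. On $r\ge1$, the function $Ce^{Kt}r^{-q}$ is a supersolution when $K\ge q^2+\|V\|_{L^\infty}$. Apply the comparison principle with $C$ large.
\end{proof}

\end{document}
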